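\documentclass[a4paper,UKenglish]{lipics-v2018}
\usepackage{xspace}

\title{Optimal Polyline Simplification Using the Fr\'echet Distance in Subcubic Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{ }
\authorrunning{ }
\Copyright{ }
\subjclass{Theory of computation $\rightarrow$ Computational geometry}
\keywords{polyline simplification, Fr\'echet distance, polynomial partitioning}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathbb{R}}
\newcommand{\frechet}{Fr\'{e}chet\xspace}
\newcommand{\oli}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPTF}{\ensuremath{\mbox{\it OPT}_F}\xspace}
\newtheorem{obs}{Observation}

\begin{document}
\maketitle

\begin{abstract}
Given a polyline with $n$ vertices in the plane and a value $\eps>0$, we want a smallest
subsequence of its vertices that lies within \frechet distance $\eps$ of the whole input.
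Van Kreveld, L\"offler and Wiratma solved this problem in $O(kn^5)$ time, where $k$ is the
size of the output, and the best bound known since then is $O(n^3)$.

We give an exact algorithm that takes $O(n^{5/2+\delta})$ expected time for any fixed
$\delta>0$, with no assumption on the input. We also give a deterministic exact algorithm
that takes $O(kn^2\,\mathrm{polylog}\,n)$ time. Finally, if the error may grow to
$(1+\gamma)\eps$, we find a subsequence no larger than the optimum for $\eps$ in
$O(\gamma^{-1}n^2\,\mathrm{polylog}\,n)$ time. Whether the exact problem can be solved in
near-quadratic time for every $k$ remains open.
\end{abstract}

\section{Introduction}

To simplify a polyline $P=\langle p_1,\ldots,p_n\rangle$ is to replace it by a polyline with
few vertices that stays within a given distance $\eps$. The classical algorithms of Douglas
and Peucker~\cite{dp} and of Imai and Iri~\cite{ii} select a subsequence of the vertices, and
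compare each \emph{link} $\oli{p_hp_i}$ of the result with the part
$\langle p_h,\ldots,p_i\rangle$ that it replaces. This is now called \emph{local}
simplification. Under the \frechet distance in the plane, the time needed for an optimal local
simplification has gone down from $O(n^3)$~\cite{godau} to $O(n^{5/2+\delta})$~\cite{buchin}
and $O(n^2\log n)$~\cite{sz}. The last bound builds on the wedges and wavefronts of Melkman and
O'Rourke~\cite{mo} and Guibas et al.~\cite{ghms}.

Van Kreveld, L\"offler and Wiratma~\cite{klw} studied the \emph{global} problem, which only
bounds the distance between the complete input and the complete output. They showed that a
global optimum can be smaller than a local one. They proved NP-hardness for the Hausdorff
distance, and gave an $O(kn^5)$ time algorithm for the \frechet distance, where $k$ is the size
of the output. Bringmann and Chaudhury~\cite{bc} improved this to $O(n^3)$; van de Kerkhof et
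al.~\cite{kklmw} obtain the same bound. Bringmann and Chaudhury also proved a conditional cubic
lower bound, but it concerns $L_p$ norms with $p\ne2,\infty$ in high dimensions. For a recent
theoretical and experimental study, see Abdullahad and Storandt~\cite{as}. To our knowledge no
subcubic algorithm was known in the plane, not even one with an output-sensitive bound.

Faster algorithms exist for relaxations of the problem. By a result of Agarwal et
al.~\cite{ahmw}, an optimal local simplification for error $4\eps$ is no larger than an optimal
global one for error $\eps$. So a factor $4$ in the error buys near-quadratic time. If the
output vertices may lie anywhere, then near-quadratic time suffices for error $(1+\gamma)\eps$
and twice the optimal size~\cite{kklmw}.

The difficulty of the global problem is that a link is not tied to its own part of the input.
Each of the $\Theta(n^2)$ links may be matched to any part of $P$, and the cubic algorithms
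scan all of $P$ for every link. Can this scan be avoided in the plane? And how close can we get
to the near-quadratic time of the local problem?

\subparagraph{Organization and results.}
Table~\ref{tab:results} lists our bounds; $\Ot$ hides factors polylogarithmic in $n$.
Section~\ref{sec:prelim} introduces notation and the tools that we cite.
In Section~\ref{sec:dp} we reduce simplification to \emph{crossing problems}, which handle all
links that pass one given vertex of the input. We then solve these in three ways.
Section~\ref{sec:quad} gives an exact algorithm with running time $\Ot(kn^2)$
(Theorem~\ref{thm:few}), and an $\Ot(n^2/\gamma)$ time algorithm that lowers the factor $4$
above to $1+\gamma$ (Theorem~\ref{thm:approx}). Section~\ref{sec:main} proves our main result,
an exact algorithm with expected running time $O(n^{5/2+\delta})$ (Theorem~\ref{thm:main}).

\begin{table}[tb]
\caption{Global \frechet simplification in the Euclidean plane. Each algorithm returns at most
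$k$ links, where $k$ is the optimum for error $\eps$.}
\label{tab:results}
\begin{tabular}{|l|l|l|}
\hline
Error & Earlier work & This paper\\
\hline
$\eps$ & $O(kn^5)$~\cite{klw},\quad $O(n^3)$~\cite{bc,kklmw}
       & $O(n^{5/2+\delta})$ expected,\quad $\Ot(kn^2)$\\
$c\,\eps$ & $O(n^2\log n)$ for $c=4$~\cite{ahmw,sz}
       & $\Ot(n^2/\gamma)$ for $c=1+\gamma$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

A \emph{simplification} of $P$ is a subsequence of its vertices from $p_1$ to $p_n$. Its
\emph{error} is its \frechet distance to $P$. Let $\OPTF(P,\eps)$ be a simplification with error
at most $\eps$ and the fewest links, and let $k$ be its number of links. We parametrize $P$ by
$\pi:[1,n]\to\R^2$, linearly on each edge and with $\pi(j)=p_j$. \emph{Edge $a$} is the
interval $[a,a+1]$, and $P[s,t]$ is the subcurve from $\pi(s)$ to $\pi(t)$. Let $D_j$ be the
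closed disk of radius $\eps$ around $p_j$, and let
\[
J(i,a)=\{t\in[a,a+1] : |\pi(t)-p_i|\le\eps\},
\]
which is a closed interval or empty. We write $x(p)$ and $y(p)$ for the coordinates of a point.

A directed segment or ray \emph{stabs} a sequence of convex sets if we can choose a point of it
in each set so that the points appear in the order of the sequence. Consecutive points may
coincide. Suppose that the $j$-th set cuts out a nonempty interval $[l_j,r_j]$. Then the
sequence is stabbed if and only if
\begin{equation}\label{eq:pairs}
l_j\le r_{j'}\quad\text{for all } j\le j'.
\end{equation}
In that case we may choose the prefix maxima of the $l_j$, or the suffix minima of the $r_j$.
The following is standard~\cite{ag,ghms}. It holds because the \frechet distance of two
segments is attained at their endpoints.

\begin{obs}\label{obs:link}
Let $s\le t$ lie in edges $a\le b$. The link $\oli{p_hp_i}$ is within \frechet distance $\eps$
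of $P[s,t]$ if and only if $s\in J(h,a)$, $t\in J(i,b)$, and the link stabs
$D_{a+1},\ldots,D_b$. The last condition is vacuous if $a=b$.
\end{obs}

We use the real RAM, with constant-time operations on the roots of polynomials of constant
degree. We do not assume general position. Besides orthogonal range trees we use three known
results; the last two are needed only in Section~\ref{sec:main}. Throughout, $\delta>0$ is an
arbitrarily small constant.

\begin{description}
\item[Envelopes~\cite{sa}.] Take $M$ continuous semi-algebraic functions of constant
complexity, each defined on an interval. Their lower and upper envelopes have $\Ot(M)$ pieces
and can be computed in $\Ot(M)$ time.

\item[Multi-level partition trees~\cite{mat,ae}.] Take $M$ objects, each carrying a
constant-length list of points in the plane. A query gives one open or closed half-plane for
each position in the list, and asks whether some object has each of its points in the
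corresponding half-plane. Then $M$ queries can be answered in $O(M^{3/2+\delta})$ total time.

\item[Polynomial partitioning~\cite{guth,aaez}.] Take $M$ semi-algebraic sets in $\R^3$ of
dimension at most one and constant complexity, and a constant integer $\Delta\ge1$. There is a
nonzero polynomial $F$ of degree at most $\Delta$ such that $\{F\neq0\}$ has at most
$c\Delta^3$ connected components, each meeting at most $cM/\Delta^2$ of the sets. The constant
$c$ does not depend on $\Delta$. The polynomial, and the sets that meet each component, can be
computed in $O(M)$ expected time.
\end{description}

\section{From simplification to crossing problems}
\label{sec:dp}

\subsection{Observations}

After a rotation by a multiple of $90^\circ$, any link of positive length points to the right
and has slope in $[-1,1]$. We will treat the four rotations separately, so we only consider
slopes $\sigma\in[-1,1]$. Let $R(p,\sigma)$ be the ray of slope $\sigma$ that starts at $p$ and
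goes right. Let $L(p,\sigma)$ be the ray of slope $\sigma$ that comes from the left and ends at
$p$. Both are directed from left to right. For $a\le b$, the \emph{wedge} $W^+(p;a,b)$ is the
set of slopes for which $R(p,\sigma)$ stabs $D_a,\ldots,D_b$. We define $W^-(p;a,b)$ in the
same way using $L(p,\sigma)$.

Chan and Chin~\cite{cc} test a link by checking that its direction lies in a wedge at each of
its endpoints. It turns out to be enough that the two wedges overlap. This lets us test many
links at once without looking at their directions.

\begin{lemma}\label{lem:overlap}
If $R(p,\sigma)$ and $L(p',\sigma)$ both stab a sequence of convex sets $C_1,C_2,\ldots$, then
so does the segment from $p$ to $p'$.
\end{lemma}

\begin{proof}
Let $u=(1,\sigma)$. We have $p+s_ju\in C_j$ and $p'-t_ju\in C_j$, where the $s_j\ge0$ are
nondecreasing and the $t_j\ge0$ are nonincreasing. If $s_j+t_j>0$, put
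$\lambda_j=s_j/(s_j+t_j)$. By convexity, $C_j$ contains
\[
(1-\lambda_j)(p+s_ju)+\lambda_j(p'-t_ju)=(1-\lambda_j)p+\lambda_jp',
\]
and these $\lambda_j$ are nondecreasing. If $s_j=t_j=0$, then $C_j$ contains the whole segment,
so we can choose $\lambda_j$ to fit the order.
\end{proof}

\begin{lemma}\label{lem:wedge}
The slopes for which $R(p,\sigma)$ stabs a given sequence of disks and vertical lines form a
closed interval, possibly empty. The same holds for $L(p,\sigma)$. After $\Ot(n^2)$
preprocessing time, any wedge $W^\pm(p_i;a,b)$ can be computed in $\Ot(1)$ time.
\end{lemma}

\begin{proof}
By symmetry we only treat $R$. Call the sets $C_1,C_2,\ldots$, and delete the longest prefix of
sets that contain $p$; this does not affect stabbing. Every stabbing point now has the form
$p+(1,\sigma)/\lambda_j$ with $\lambda_j>0$. For convex $C_j$, the condition
$p+(1,\sigma)/\lambda_j\in C_j$ is convex in $(\sigma,\lambda_j)$. The order condition
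$\lambda_1\ge\lambda_2\ge\cdots$ is convex too. So the slopes are the projection of a convex
set, and form an interval. It is closed because the stabbing points lie in a compact region.

Fix $p=p_i$, and let $[l_j(\sigma),r_j(\sigma)]$ be the $x$-range of $R(p,\sigma)\cap D_j$.
The functions $l_j$ and $r_j$ are continuous and semi-algebraic of constant complexity on
$W^+(p;j,j)$. The interval $W_{jj'}$ of slopes that stab the pair $D_j,D_{j'}$ can be computed
in constant time. Build a balanced binary tree on $1,\ldots,n$. Each node $u$ stores the wedge
$W_u$ of its disks and, over $W_u$, the envelopes $l_u=\max_{j\in u}l_j$ and
$r_u=\min_{j\in u}r_j$.

Let the disks of node $u$ precede those of node $v$. By~\eqref{eq:pairs}, the slopes that stab
the disks of $u$ followed by those of $v$ form the interval
\[
Z=\{\sigma\in W_u\cap W_v : l_u(\sigma)\le r_v(\sigma)\}.
\]
For a given $\sigma\in W_u\cap W_v$ we find the indices $j\in u$ and $j'\in v$ that attain the
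two envelopes. Either $\sigma\in Z$, or $\sigma$ lies outside the interval
$W_{jj'}\supseteq Z$. In the second case we learn on which side of $\sigma$ the set $Z$ must
lie. We use this test in a binary search on the breakpoints of $l_u$, and then on those of
$r_v$. The result is a closed interval that contains $\min Z$ if $Z\neq\emptyset$, and on which
the envelopes are given by single indices $j,j'$. On this interval $Z$ coincides with
$W_{jj'}$. So we find $\min Z$, or that $Z$ is empty, in $O(\log^2n)$ time, and likewise
$\max Z$.

This gives the wedge of each node from its children, so the tree takes $\Ot(n)$ time per
vertex $p_i$. A query range consists of $O(\log n)$ nodes. By~\eqref{eq:pairs}, its wedge is
the intersection of their wedges and of the intervals $Z$ for all pairs of them.
\end{proof}

\subsection{A dynamic programming algorithm}

Fix $\eps'\ge\eps$, and let $D'_j$ be the disk of radius $\eps'$ around $p_j$. We have
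$\eps'=\eps$ everywhere except in Section~\ref{sec:approx}.

A \emph{crossing problem} consists of index sets $H$ and $I$, edges $a_0<\mu\le b_0$, and
costs. We require $h<i$ and $x(p_h)<x(p_i)$ for all $h\in H$ and $i\in I$. A \emph{source} is a
pair $(h,a)$ with $h\in H$ and $a_0\le a<\mu$. It has a cost $w(h,a)$, which is a nonnegative
integer or $\infty$. A \emph{target} is a pair $(i,b)$ with $i\in I$ and $\mu\le b\le b_0$. The
source $(h,a)$ \emph{serves} the target $(i,b)$ if $\oli{p_hp_i}$ has slope in $[-1,1]$ and
stabs $D_{a+1},\ldots,D_b$. A \emph{solution with error $\eps'$} assigns sources to some of the
targets, such that:
\begin{description}
\item[(S)] if $(h,a)$ is assigned to $(i,b)$, then $\oli{p_hp_i}$ stabs
$D'_{a+1},\ldots,D'_b$;
\item[(C)] if a source of finite cost serves a target, then that target is assigned a source of
at most this cost.
\end{description}
We write $N=|H|+|I|$ and $m=b_0-a_0+1$, so there are $O(Nm)$ sources and targets.

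A link that stabs a range of disks also stabs every subrange. We therefore define
$\bar w(h,a)=\min\{w(h,a') : a\le a'<\mu\}$, which is nondecreasing in $a$. Whenever we use the
cost $\bar w(h,a)$, the source that we assign is one that attains this minimum.

The next lemma uses the dynamic program of~\cite{klw,bc}, including the distinction made
in~\cite{bc} between links matched within one edge and all other links. We evaluate it in a
different order.

\begin{lemma}\label{lem:dp}
Let $\varphi\ge1$, and suppose that crossing problems can be solved with error $\eps'$ in
$\Ot(\varphi Nm)$ time. Then a simplification with error at most $\eps'$ and at most $k$ links
can be computed in $\Ot(\varphi n^2)$ time. The same holds for expected times. Given a bound
$\kappa\ge k$, it suffices to solve problems whose finite costs are at most $\kappa$.
\end{lemma}

\begin{proof}
We first test in linear time whether $k=1$, so assume that $k\ge2$. For each of the four
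rotations, a two-dimensional range tree covers the pairs $(h,i)$ with $h<i$ and $x(p_h)<x(p_i)$
by products $H\times I$ of such pairs, with $\sum(|H|+|I|)=O(n\log^2n)$.

We fill two tables $v(i,b)$ and $w(i,b)$, indexed by a vertex and an edge. Entries with
$J(i,b)=\emptyset$ are always $\infty$. Initially $v(1,1)=0$ and all other entries are
$\infty$. We process the range of edges $[1,n-1]$ recursively. A range $[a_0,b_0]$ with
$a_0<b_0$ is split at $\mu=\lceil(a_0+b_0)/2\rceil$ and handled in three steps.
\begin{enumerate}
\item Process $[a_0,\mu-1]$.
\item Solve the crossing problem for every rotation and every product $H\times I$. Whenever
$(h,a)$ is assigned to $(i,b)$ and $J(i,b)\ne\emptyset$, lower $v(i,b)$ to $w(h,a)+1$ if this
is smaller.
\item Process $[\mu,b_0]$.
\end{enumerate}
If the range is a single edge $b$, then for all $i$ with $J(i,b)\neq\emptyset$ we set
\begin{equation}\label{eq:same}
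w(i,b)=\min\bigl(v(i,b),\ 1+\min\{v(h,b) : h<i,\ \min J(h,b)\le\max J(i,b)\}\bigr).
\end{equation}
A sweep over $i$ with a search tree does this in $O(n\log n)$ time. The lengths $m$ of all
ranges sum to $O(n\log n)$, so the total time is $\Ot(\varphi n^2)$.

Say that $(i,t)$ is \emph{reached with $j$ links} if some subsequence from $p_1$ to $p_i$ with
$j$ links is within \frechet distance $\eps'$ of $P[1,t]$. Induction with~(S) and
Observation~\ref{obs:link} gives two facts. If $v(i,b)$ is finite, then $(i,t)$ is reached with
$v(i,b)$ links for every $t\in J(i,b)$. If $w(i,b)$ is finite, then $(i,\max J(i,b))$ is
reached with $w(i,b)$ links. So a finite value $w(n,n-1)$ is the number of links of a
simplification with error at most $\eps'$, which we recover using back pointers.

It remains to show that $w(n,n-1)\le k$. Let
$\OPTF(P,\eps)=\langle p_{i_0},\ldots,p_{i_k}\rangle$. Choose $1=t_0\le\cdots\le t_k=n$ such
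that link $j$ is within \frechet distance $\eps$ of $P[t_{j-1},t_j]$, and put
$e_j=\min(\lfloor t_j\rfloor,n-1)$. No link has length zero, since otherwise we could drop one
of its endpoints. No three consecutive $e_j$ are equal, since otherwise we could drop the middle
vertex by Observation~\ref{obs:link}.

We claim that $w(i_j,e_j)\le j$ for all $j$, and that $v(i_j,e_j)\le j$ if $j=0$ or
$e_{j-1}<e_j$. This is clear for $j=0$. If $e_{j-1}<e_j$, then some range of the recursion has
$a_0\le e_{j-1}<\mu\le e_j\le b_0$. In one of its crossing problems, $(i_{j-1},e_{j-1})$ serves
$(i_j,e_j)$. At that moment $w(i_{j-1},e_{j-1})$ is final and edge $e_j$ has not been
processed, so the claim follows from~(C). If $e_{j-1}=e_j$, then $j=1$ or $e_{j-2}<e_{j-1}$.
Hence $v(i_{j-1},e_j)\le j-1$, and the claim follows from~\eqref{eq:same} and
$t_{j-1}\le t_j$.

This argument only uses entries that are at most $k$. So we may replace every entry larger than
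$\kappa$ by $\infty$.
\end{proof}

\section{Near-quadratic algorithms}
\label{sec:quad}

\subsection{Simplifications with few links}

Suppose that all finite costs are at most $\kappa$. We treat each \emph{level}
$c=0,\ldots,\kappa$ separately. Let $a_h$ be the largest $a$ with $w(h,a)\le c$, and ignore $h$
if there is none. Call the target $(i,b)$ \emph{hit} if for some $h\in H$ we have
\[
W^+(p_h;a_h+1,b)\cap W^-(p_i;a_h+1,b)\ne\emptyset.
\]
In that case assigning $(h,a_h)$ satisfies~(S), by Lemma~\ref{lem:overlap}. Conversely, if a
source $(h,a)$ of cost at most $c$ serves $(i,b)$, then $a\le a_h$. The slope of the link then
lies in both wedges, so $(i,b)$ is hit.

Wedges shrink as $b$ grows. We can therefore find the largest $b$ for which $(i,b)$ is hit by
binary search, and we do so for all $i\in I$ simultaneously. In one round, each $i$ is tested
with one value $b_i$. Form the groups $H_a=\{h : a_h=a\}$ and $I_b=\{i : b_i=b\}$. For every
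pair of nonempty groups we compute the wedges $W^+(p_h;a+1,b)$ for $h\in H_a$ and
$W^-(p_i;a+1,b)$ for $i\in I_b$. By sorting, we find for each interval of the second kind an
overlapping interval of the first kind, if one exists. With Lemma~\ref{lem:wedge} this takes
$\Ot(|H_a|+|I_b|)$ time, which sums to $\Ot(Nm)$ over all pairs of groups.

We assign to each target a source found at the lowest level at which it is hit. This solves the
crossing problem in $\Ot((\kappa+1)Nm)$ time. Now we run the algorithm of Lemma~\ref{lem:dp}
for $\kappa=2,4,8,\ldots$ until $w(n,n-1)$ is finite, which happens exactly when $\kappa\ge k$.

\begin{theorem}\label{thm:few}
For a polyline $P$ with $n$ vertices in the plane and $\eps>0$, the simplification
$\OPTF(P,\eps)$ can be computed deterministically in $\Ot(kn^2)$ time, where $k$ is its number
of links.
\end{theorem}

\subsection{A slightly larger error threshold}
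\label{sec:approx}

Let $0<\gamma\le1$ and $\eps'=(1+\gamma)\eps$. The disks before and after $D_\mu$ interact
only through the point of the link that is chosen in $D_\mu$. We remove this interaction by
moving that point to one of a few vertical lines. Put $\eta=\gamma\eps/2$. Let $\mathcal L$
consist of the vertical lines at $x(p_\mu)+j\eta$ for the integers $|j|\le\lceil2/\gamma\rceil$,
together with one vertical line $\Lambda_0$ that separates the points of $H$ from those of $I$.

\begin{lemma}\label{lem:snap}
If $(h,a)$ serves $(i,b)$, then for some $\Lambda\in\mathcal L$ the link $\oli{p_hp_i}$ stabs
\[
D'_{a+1},\ldots,D'_\mu,\ \Lambda,\ D'_\mu,\ldots,D'_b .
\]
\end{lemma}

\begin{proof}
Let $z_{a+1},\ldots,z_b$ be the stabbing points. The point $z_\mu\in D_\mu$ lies in a closed
strip of width $\eta$ between two lines of $\mathcal L$. Either the link meets one of these
lines, or it stays inside the strip and meets $\Lambda_0$ there. So it meets some
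$\Lambda\in\mathcal L$ in a point $q$ with $|q-z_\mu|\le\sqrt2\,\eta<\gamma\eps$. For the disks
before $\Lambda$, use the earlier of $z_j$ and $q$. For those after $\Lambda$, use the later of
the two. No point moves by more than $|q-z_\mu|$.
\end{proof}

Fix $\Lambda\in\mathcal L$. Discard the points of $H$ strictly to its right and the points of
$I$ strictly to its left. For $h\in H$ and a slope $\sigma$, define:
\begin{itemize}
\item $A_h(\sigma)$, the smallest $a\in[a_0,\mu-1]$ such that $R(p_h,\sigma)$ stabs
$D'_{a+1},\ldots,D'_\mu,\Lambda$;
\item $B_h(\sigma)$, the largest $b\in[\mu,b_0]$ such that $R(p_h,\sigma)$ stabs
$\Lambda,D'_\mu,\ldots,D'_b$.
\end{itemize}
For $i\in I$ define $A_i$ and $B_i$ in the same way using $L(p_i,\sigma)$.

For each $a$, the slopes with $A_h(\sigma)\le a$ form an interval, and these intervals are
nested. By~\eqref{eq:pairs}, each is the intersection of a wedge for radius $\eps'$ with the
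intervals for the pairs $D'_j,\Lambda$, which we intersect incrementally. The other three
functions behave in the same way. So in $\Ot(m)$ time per point we can split the slopes where
both of its functions are defined into $O(m)$ \emph{pieces} $(\Sigma,A,B)$. Here $\Sigma$ is an
interval on which the two functions have the constant values $A$ and $B$.

A piece $(\Sigma,A,B)$ of $h\in H$ has cost $\bar w(h,A)$. It \emph{matches} a piece
$(\Sigma',A',B')$ of $i\in I$ if
\[
\Sigma\cap\Sigma'\ne\emptyset,\qquad A'\le A,\qquad B'\le B.
\]
This is an orthogonal range condition in four dimensions. So a range tree finds a cheapest
match for all pieces of $I$ in $\Ot(Nm)$ time. To the target $(i,b)$ we assign the source given
by the cheapest match of any piece of $i$ with $B'\ge b$, over all $\Lambda\in\mathcal L$.
Using suffix minima, this takes $\Ot(Nm/\gamma)$ time in total.

To verify~(S), take matching pieces and $\sigma\in\Sigma\cap\Sigma'$. Each of the rays
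$R(p_h,\sigma)$ and $L(p_i,\sigma)$ meets $\Lambda$ in just one point, so both stab
$D'_{A+1},\ldots,D'_{B'}$. By Lemma~\ref{lem:overlap}, so does the link.

To verify~(C), let $(h,a)$ serve $(i,b)$. Take $\Lambda$ from Lemma~\ref{lem:snap}, and let
$\sigma$ be the slope of the link. Then $A_h(\sigma)\le a$ and $B_i(\sigma)\ge b$. The part of
$R(p_h,\sigma)$ up to $\Lambda$ is contained in $L(p_i,\sigma)$, so
$A_i(\sigma)\le A_h(\sigma)$. Symmetrically, $B_i(\sigma)\le B_h(\sigma)$. Hence the two pieces
that contain $\sigma$ match, at cost $\bar w(h,A_h(\sigma))\le w(h,a)$. Lemma~\ref{lem:dp} now
gives the following.

\begin{theorem}\label{thm:approx}
For a polyline $P$ with $n$ vertices in the plane, $\eps>0$ and $0<\gamma\le1$, we can compute
deterministically in $\Ot(n^2/\gamma)$ time a simplification that has error at most
$(1+\gamma)\eps$ and no more vertices than $\OPTF(P,\eps)$.
\end{theorem}

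\section{A subcubic exact algorithm}
\label{sec:main}

We now solve crossing problems exactly, however many different costs occur. We first turn the
sources and targets into $O(Nm)$ arcs in three dimensions, so that serving becomes lying below.
Then we show how to detect arcs that lie below others. Finally we take the costs into account.

We may assume that the points of $H$ are distinct, by keeping the cheapest source for every
location and edge. We may assume the same for $I$, by copying answers.

\subsection{Turning sources and targets into arcs}

Represent the line $y=\sigma x+\tau$ by the point $(\sigma,\tau)$. Represent the point with
abscissa $X$ on this line by $(\sigma,\tau,X)\in\R^3$, and call $X$ its \emph{height}. The
lines through a point $p$ form a line $p^*$ in the $(\sigma,\tau)$-plane. The vertical plane
over $p^*$ is the \emph{wall} of $p$, in which we use the coordinates $(\sigma,X)$. The walls
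of $H$ are \emph{red} and those of $I$ are \emph{blue}. For $h\in H$ and $i\in I$, the lines
$p_h^*$ and $p_i^*$ meet in exactly one point, at the slope $\sigma_{hi}$ of the link.

For $h\in H$, let $l_{h,j}(\sigma)$ be the abscissa of the first point of $R(p_h,\sigma)$ in
$D_j$. For $i\in I$, let $r_{i,j}(\sigma)$ be the abscissa of the last point of $L(p_i,\sigma)$
in $D_j$. We associate with each source and each target a function in its wall:
\[
f_{h,a}=\max_{a<j\le\mu}l_{h,j}\ \text{ on } W^+(p_h;a+1,\mu),\qquad
g_{i,b}=\min_{\mu\le j\le b}r_{i,j}\ \text{ on } W^-(p_i;\mu,b).
\]

\begin{obs}\label{obs:below}
The source $(h,a)$ serves $(i,b)$ if and only if $f_{h,a}$ and $g_{i,b}$ are both defined at
$\sigma_{hi}$ and $f_{h,a}(\sigma_{hi})\le g_{i,b}(\sigma_{hi})$.
\end{obs}

\begin{proof}
If the link stabs the disks, then both rays stab their parts, and the point chosen in $D_\mu$
has its abscissa between the two values. Conversely, choose the prefix maxima of the $l_{h,j}$
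for $a<j\le\mu$, and the suffix minima of the $r_{i,j}$ for $\mu\le j\le b$. The former lie in
$[x(p_h),f_{h,a}(\sigma_{hi})]$ and the latter in $[g_{i,b}(\sigma_{hi}),x(p_i)]$. So they all
lie on the link, in order.
\end{proof}

An \emph{arc} is the graph, in a wall, of a continuous semi-algebraic function of constant
complexity. Its domain is an interval, which may be open, half-open, closed or a single point.
It has the colour of its wall. For a red arc $\rho$ in the wall of $p_h$ and a blue arc $\beta$
in the wall of $p_i$, we write $\rho\preceq\beta$ if both are defined at $\sigma_{hi}$ and
$\rho$ is not higher than $\beta$ there.

A single function $f_{h,a}$ may have many pieces, but the functions in one wall share most of
them. The proof of this rests on the single-crossing property of wavefronts from~\cite{mo,sz},
which we prove again for completeness.

\begin{lemma}\label{lem:arcs}
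For each $h\in H$ we can compute, in $\Ot(m)$ time, $O(m)$ labelled arcs such that
\begin{enumerate}
\item an arc with label $a$ is part of the graph of $f_{h,a}$, and
\item every point of the graph of $f_{h,a}$ lies on an arc with label at most $a$.
\end{enumerate}
The same holds for $i\in I$ and the functions $g_{i,b}$, with ``at least $b$'' in place of
``at most $a$''.
\end{lemma}

\begin{proof}
The two statements are symmetric. Write $p=p_h$ and $l_j=l_{h,j}$. We first show that
$\{\sigma : l_j(\sigma)\ge l_{j'}(\sigma)\}$ is an interval, within any interval on which both
functions are defined. This is clear if $D_j=D_{j'}$. It is also clear if one of the disks
contains $p$, because a disk containing $p$ has the constant function $x(p)$, and any other
disk has a strictly larger one.

In the remaining case it suffices, by continuity, to show that the functions agree at most
once. Otherwise the two circles meet in points $z\ne z'$ at which rays from $p$ enter both
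disks. Entering at $z$ implies $(z-p)\cdot(p_j-z)\ge0$ and $(z-p)\cdot(p_{j'}-z)\ge0$. The
radii are equal, so $p_j+p_{j'}=z+z'$, and adding gives $(z-p)\cdot(z'-z)\ge0$. In the same way
$(z'-p)\cdot(z-z')\ge0$. The sum of these two inequalities is $-|z-z'|^2\ge0$, a contradiction.

We now let $a$ decrease from $\mu-1$ to $a_0$. We keep the graph of $f_{h,a}$ in a search tree,
as a sorted list of arcs that each belong to one $l_j$. Initially it is the graph of $l_\mu$.
The next function $f_{h,a-1}$ equals $\max(f_{h,a},l_a)$ on the interval $W=W^+(p;a,\mu)$,
which is contained in the previous domain. The set
$U=\{\sigma\in W : l_a(\sigma)\ge f_{h,a}(\sigma)\}$ is an interval, because it is the
intersection of the intervals $U_j=\{\sigma\in W : l_a(\sigma)\ge l_j(\sigma)\}$ for
$a<j\le\mu$. We remove the parts of the list outside $W$ and over $U$, and output them with
label $a$. Then we insert $l_a$ over $U$. At the end we output the remaining list with label
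$a_0$.

Property~1 is immediate. Property~2 holds because every point stays in the list until it is
output. Each step splits at most four arcs and inserts at most one, so there are $O(m)$ arcs.
We get $W$ from Lemma~\ref{lem:wedge} and trim the list to it. Then we locate $U$ by binary
search. On the domain of an arc of $l_j$, the set $U$ coincides with $U_j$. If $U_j$ misses
this domain, then it tells us on which side $U\subseteq U_j$ must lie. Once an arc that meets
$U$ is found, we walk outwards and charge the steps to the arcs that are removed.
\end{proof}

Give a red arc with label $a$ in the wall of $p_h$ the cost $\bar w(h,a)$.

\begin{obs}\label{obs:cost}
The least cost of a source that serves $(i,b)$ equals the least cost of a red arc $\rho$ such
that $\rho\preceq\beta$ for some arc $\beta$ with label at least $b$ in the wall of $p_i$.
\end{obs}

\begin{proof}
Let such a $\rho$ lie in the wall of $p_h$ and have label $a$. By Property~1 and
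Observation~\ref{obs:below}, $(h,a)$ serves $(i,b)$. Hence so does the source that attains
$\bar w(h,a)$. Conversely, let $(h,a)$ serve $(i,b)$. By Observation~\ref{obs:below} and
Property~2 there are arcs $\rho\preceq\beta$ in the two walls, with labels $a'\le a$ and
$b'\ge b$. The cost of $\rho$ is $\bar w(h,a')\le w(h,a)$.
\end{proof}

\subsection{Detecting arcs that lie below others}

Call a blue arc $\beta$ \emph{supported} by a set of red arcs if $\rho\preceq\beta$ for some
$\rho$ in that set. The next proof adapts the method that Aronov and Sharir~\cite{ars}
introduced for depth cycles among lines, and that was made algorithmic in~\cite{aez,aaez}.

\begin{lemma}\label{lem:partition}
Given $M$ red and blue arcs, where arcs in the same wall have disjoint domains, we can find all
supported blue arcs in $O(M^{3/2+\delta})$ expected time.
\end{lemma}

\begin{proof}
If $M$ is below a suitable constant, we test all pairs. Otherwise we compute a partitioning
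polynomial $F$ of degree at most $\Delta$ for the arcs. Let $G(\sigma,\tau)$ be the leading
coefficient of $F$ as a polynomial in $X$. It is nonzero and has degree at most $\Delta$.
Consider a pair $\rho\preceq\beta$, and let $z=p_h^*\cap p_i^*$ be the point over which the two
arcs are compared. We distinguish three cases.

\emph{Case 1: $G(z)=0$.}
The polynomial $G$ vanishes identically on at most $\Delta$ of the lines $p^*$. Take the wall
over such a line. For each arc of the other colour, binary search finds the only arc in this
wall that it can be compared with, and we test that pair. Every other line $p^*$ contains at
most $\Delta$ zeros of $G$. So the arcs in the other walls have $O(M)$ points over zeros of
$G$. We sort these points by their projections, and compare each blue point with the lowest red
point that has the same projection. This case takes $O(M\log M)$ time.

For the other cases, define the \emph{depth} of a point $(z,X)$ with $G(z)\ne0$. It is the
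number of distinct real roots of $F(z,\cdot)$ that are less than $X$, plus the number that are
at most $X$. The depth lies in $\{0,\ldots,2\Delta\}$ and is nondecreasing in $X$. It is odd
exactly when $F(z,X)=0$. Having a given depth is a semi-algebraic condition of constant
complexity. So in constant time we can cut the part of an arc where $G\ne0$ into $O(1)$ subarcs
of constant depth. Let $d\le d'$ be the depths of $\rho$ and $\beta$ over $z$.

\emph{Case 2: $d<d'$, or $d=d'$ is odd.}
Fix one of the $O(1)$ such pairs $(d,d')$. Take any red subarc of depth $d$ and any blue subarc
of depth $d'$ that are both defined at the slope $\sigma_{hi}$ of their walls. Then the red one
is lower there if $d<d'$, and the two have equal height if $d=d'$ is odd. So we only need to
test whether $\sigma_{hi}$ lies in both domains. This amounts to four comparisons of
$\sigma_{hi}$ with an endpoint $\sigma_0$ of a domain. The difference $\sigma_{hi}-\sigma_0$
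has the sign of
\[
\bigl(y(p_i)-\sigma_0x(p_i)\bigr)-\bigl(y(p_h)-\sigma_0x(p_h)\bigr).
\]
Regard the blue subarc as a query. If $\sigma_0$ is a blue endpoint, the comparison is a
half-plane condition on $p_h$. If it is a red endpoint, it is a half-plane condition on the
point $(\sigma_0,\,y(p_h)-\sigma_0x(p_h))$. We group the red subarcs by which ends are open,
and use multi-level partition trees. This case takes $O(M^{3/2+\delta/2})$ time.

\emph{Case 3: $d=d'$ is even.}
Now $F$ has no zero on the closed vertical segment between the two arcs over $z$. So $\rho$ and
$\beta$ meet a common component of $\{F\ne0\}$. For each component we recurse on the original,
uncut arcs that meet it.

In all three cases we only report arcs that are supported. The expected time satisfies
\[
T(M)\le c\Delta^3\,T(cM/\Delta^2)+O(M^{3/2+\delta/2}).
\]
Choose the constant $\Delta$ so large that
$c\Delta^3(c/\Delta^2)^{3/2+\delta}=c^{5/2+\delta}\Delta^{-2\delta}\le1/2$. Then
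$T(M)=O(M^{3/2+\delta})$.
\end{proof}

A crossing problem can have $\Theta(n^2)$ arcs, for which this bound would be cubic again. But
the arcs lie in only $N$ walls, and we will need just one answer per wall.

\begin{lemma}\label{lem:walls}
Given any $M$ red and blue arcs in at most $N$ walls, we can find the blue walls that contain a
supported arc in $\Ot(MN^{1/2+\delta})$ expected time.
\end{lemma}

\begin{proof}
Replace the arcs in each red wall by their lower envelope, and those in each blue wall by their
upper envelope. This does not change the answer. It leaves $M'=\Ot(M)$ arcs, with disjoint
domains within each wall. If $M'\le N$, we apply Lemma~\ref{lem:partition} directly.

Otherwise, sort the endpoints of all domains and cut the $\sigma$-axis at every $N$-th one.
This partitions the axis into $O(M'/N)$ parts, namely the cut values and the open intervals
between them. Each open interval contains at most $N$ endpoints. A domain that meets a part
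either contains the whole part, which happens at most once per wall, or has an endpoint inside
an open part. So at most $2N$ domains meet each part, and a sweep finds them. The slope
$\sigma_{hi}$ of any pair $\rho\preceq\beta$ lies in one of the parts. Applying
Lemma~\ref{lem:partition} to every part takes $O((M'/N)\,N^{3/2+\delta})$ expected time.
\end{proof}

\subsection{Taking the costs into account}

\begin{lemma}\label{lem:cross}
A crossing problem can be solved with error $\eps$ in $\Ot(N^{3/2+\delta}m)$ expected time.
\end{lemma}

\begin{proof}
Compute the $O(Nm)$ arcs of Lemma~\ref{lem:arcs}. Order all red arcs by increasing cost, and
order the arcs in each blue wall by increasing label, breaking ties arbitrarily. A pair
$\rho'\preceq\beta'$ \emph{dominates} a different pair $\rho\preceq\beta$ if $\beta'$ and
$\beta$ lie in the same wall, $\rho'$ is not later than $\rho$, and $\beta'$ is not earlier
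than $\beta$. Domination is a strict partial order, and each minimum in
Observation~\ref{obs:cost} is attained by an undominated pair. So it suffices to list $O(Nm)$
pairs $\rho\preceq\beta$ that include all undominated ones. Suffix minima in each blue wall then
give the solution.

We use a recursive procedure on a set $\mathcal R$ of red arcs and a set $\mathcal B$ of blue
arcs, starting with all arcs. It lists every undominated pair that lies in
$\mathcal R\times\mathcal B$. If $\mathcal R=\{\rho\}$, we test $\rho\preceq\beta$ for each
$\beta\in\mathcal B$ and list the pairs that pass. Otherwise we split $\mathcal R$ into its
earlier half $\mathcal R_1$ and its later half $\mathcal R_2$. In each blue wall we find the
last arc $\beta^*\in\mathcal B$ that is supported by $\mathcal R_1$. We put $\beta^*$ and the
earlier arcs of $\mathcal B$ in that wall into $\mathcal B_1$; if $\beta^*$ does not exist, the
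wall contributes nothing. All other arcs of $\mathcal B$ form $\mathcal B_2$. Then we recurse
on $(\mathcal R_1,\mathcal B_1)$ and $(\mathcal R_2,\mathcal B_2)$.

Let $\rho\preceq\beta$ be an undominated pair in $\mathcal R\times\mathcal B$. If
$\rho\in\mathcal R_1$, then $\beta\in\mathcal B_1$ by the choice of $\beta^*$. If
$\rho\in\mathcal R_2$, then $\beta\in\mathcal B_2$, since otherwise a pair
$\rho'\preceq\beta^*$ with $\rho'\in\mathcal R_1$ would dominate it. So no undominated pair is
lost. Each blue arc reaches one leaf of the recursion, so $O(Nm)$ pairs are listed.

We find the arcs $\beta^*$ by a simultaneous binary search in all blue walls. One round selects
a suffix of the arcs of $\mathcal B$ in each wall, and asks which of these suffixes contain an
arc supported by $\mathcal R_1$. This is a single application of Lemma~\ref{lem:walls}. Hence a
call takes $\Ot((|\mathcal R|+|\mathcal B|)N^{1/2+\delta})$ expected time, apart from its
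recursive calls. The recursion has depth $O(\log n)$, and the calls at any one depth have
disjoint sets of arcs. The bound follows.
\end{proof}

We apply Lemma~\ref{lem:dp} with $\varphi=n^{1/2+\delta}$, and absorb the logarithmic factors
by starting from a smaller $\delta$. The tables, the wedge structures and the arcs of one
crossing problem take $\Ot(n^2)$ space, and Lemma~\ref{lem:partition} is only applied to $O(n)$
arcs at a time. Randomness affects only the running time.

\begin{theorem}\label{thm:main}
For any fixed $\delta>0$, given a polyline $P$ with $n$ vertices in the plane and $\eps>0$, the
optimal simplification $\OPTF(P,\eps)$ can be computed in $O(n^{5/2+\delta})$ expected time and
$\Ot(n^2)$ space.
\end{theorem}

Running this algorithm alongside that of Theorem~\ref{thm:few} gives an expected time of
$O(\min(k,\sqrt n)\cdot n^{2+\delta})$.

\section{Conclusions}

We showed that an optimal simplification under the global \frechet distance can be computed in
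strongly subcubic time in the plane. The time is near-quadratic when the output is small, and
also for all output sizes when the error may grow by a factor $1+\gamma$.

The main remaining question is whether $\Ot(n^2)$ time suffices for the exact problem for every
$k$. We have neither proved this nor ruled it out. Our exponent comes from
Lemma~\ref{lem:partition} alone: a bound of $O(M^{1+\theta})$ there would give
$\Ot(n^{2+\theta})$ time overall. However, that lemma includes Hopcroft's problem of detecting
an incidence between points and lines, for which the best known bound is about $M^{4/3}$. A
near-quadratic algorithm will therefore probably need more of the structure of the arcs than we
have used. A second question is whether Theorem~\ref{thm:main} can be made deterministic. A
third is whether subcubic time is possible in $\R^3$, where Lemma~\ref{lem:overlap} carries
over but wedges are no longer intervals.

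\end{document}
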